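\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\sm}{\setminus}

\title{Sampling with removal: tight bounds on the number\\ of violated constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an optimization problem with $n$ constraints, we draw $r$ of them at
random, throw away $k$ to improve the objective, and solve for the rest. We want
to know how many of the original constraints the solution violates. For LP-type
problems of dimension $\delta$, the worst-case expected number was known to lie
between $\Omega((\delta+k)n/r)$ and $O((\delta\log r+k)n/r)$.

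We close this gap. The answer is $O((\delta+k)n/r)$ for every removal rule and
every violator space, degenerate or not. We also determine the second-order term.
In units of $n/r$, an arbitrary rule violates at most
$k+O(\delta+\sqrt{\delta k\log(2+k/\delta)})$ constraints. The rule that improves
the objective the most obeys the better bound $k+O(\delta+\sqrt{\delta k})$. Both
bounds are tight already for linear programs.

As a consequence, we determine the sample complexity of convex chance-constrained
optimization. With $d$ variables, risk level $\eps$, tolerance $\gamma$ and
confidence $1-\beta$, it is $\Theta(\eps(d+\log(1/\beta))/\gamma^2)$. This removes
a logarithmic factor from the bound of Campi and Garatti, and it needs no
Lipschitz or VC-dimension assumption.
\end{abstract}

\section{Introduction}
Given an optimization problem with too many constraints to handle, we can solve it
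on a random sample and accept that a few of the other constraints are violated.
The trouble is that a single unusual constraint in the sample can make the
solution very expensive. The standard remedy is to discard some sampled
constraints before solving.

If we discard $k$ out of $r$ constraints, we would like the solution to violate
about a fraction $k/r$ of all constraints. However, the discarded constraints are
chosen after looking at the sample, so the true fraction may be larger. We
determine how much larger, up to a constant factor.

\subsection{Sampling with removal}
A \emph{violator space} \cite{GMRS08} is a set $H$ of $n$ constraints together
with a map that assigns to each $G\subseteq H$ a set $V(G)\subseteq H\sm G$. We
think of $V(G)$ as the constraints violated by the optimum subject to $G$. The map
must satisfy \emph{locality}:
\begin{equation}\label{eq:loc}
F\subseteq G\ \text{ and }\ G\cap V(F)=\emptyset\quad\Longrightarrow\quad V(G)=V(F).
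\end{equation}
The space has \emph{dimension at most $\delta$} if every $G$ contains a set $B$
with $|B|\le\delta$ and $V(B)=V(G)$. We always take $\delta\ge1$.

The main examples are \emph{LP-type problems} \cite{SW92}. Here each $G$ has a
value $w(G)$ in a totally ordered set, and $V(G)=\{h: w(G\cup\{h\})>w(G)\}$. For
$F\subseteq G$, we require that $w(F)\le w(G)$, and that $V(F)=V(G)$ when the two
values are equal. Adding the elements of $G\sm F$ one at a time shows that
\begin{equation}\label{eq:lp}
w(F)=w(G)\iff G\cap V(F)=\emptyset\qquad(F\subseteq G),
\end{equation}
so \eqref{eq:loc} holds. Convex programs with $d$ variables are LP-type problems
of dimension at most $d+1$.

Let $R$ be a uniformly random subset of $H$ of size $r$, where $1\le r<n$. A
\emph{removal} is any set $K\subseteq R$. In an LP-type problem, we call $K$
\emph{optimal} if no removal $K'$ with $|K'|\le|K|$ has $w(R\sm K')<w(R\sm K)$.
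We will prove that, in expectation, the largest value of $\frac rn|V(R\sm K)|$
over removals of size at most $k$ is bounded by
\begin{align}
&k+O\Bigl(\delta+\sqrt{\delta k\log(2+k/\delta)}\Bigr)&&\text{for arbitrary removals,}\label{eq:arb}\\
&k+O\Bigl(\delta+\sqrt{\delta k}\Bigr)&&\text{for optimal removals.}\label{eq:opt}
\end{align}
Both bounds come with exponential tails. Throughout the paper, the constants
hidden by $O$ and $\Omega$ are absolute.

One might expect optimal removal to overfit the most, since it searches over all
ways of discarding constraints. In fact, the logarithm in \eqref{eq:arb} is
necessary, and optimality is what rules it out in \eqref{eq:opt}.

\subsection{Two applications}
\paragraph{Chance-constrained optimization}
We want to minimize a convex function of $d$ variables subject to a random convex
constraint, which may be violated with probability at most $\eps$. We only know
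the distribution through samples. The goal is to find, with probability $1-\beta$,
a point that meets the risk level $\eps$ and costs no more than the best point of
risk at most $\eps-\gamma$. We show that optimal removal does this with
\begin{equation}\label{eq:size}
r=O\!\left(\frac{\eps\,(d+\log(1/\beta))}{\gamma^2}\right)
\end{equation}
samples, and that no method can improve the order of this bound.

\paragraph{Learning halfspaces from noisy labels}
Suppose the best halfspace in $\mathbb R^d$ has error $\tau$. We discard as few
training examples as possible to make the rest separable, and break ties by a
minimum-norm rule. With constant confidence, the resulting halfspace has error
$\tau+O(\sqrt{\tau d/r}+d/r)$. This matches the classic lower bounds for all
learners \cite{DL95}.

\subsection{Relation to earlier bounds}
Without removal, the sampling lemma of G\"artner and Welzl \cite{GW01} bounds the
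expected number of violators by $\delta(n-r)/(r+1)$. G\"artner \cite{Gar15} asked
what happens under removal. He obtained $O(n/r)$ for nondegenerate LP-type
problems when $\delta$ and $k$ are fixed. Clarkson, G\"artner, Lengler and
Szedl\'ak \cite{CGLS20} proved the general bound $O((\delta\log r+k)n/r)$. Their
logarithm is needed in the wider class of consistent spaces, where \eqref{eq:loc}
is dropped. For LP-type problems and violator spaces, their lower bound is
$\Omega((\delta+k)n/r)$, which left the order of growth open for
$k=o(\delta\log r)$. Since \eqref{eq:arb} is $O(\delta+k)$, their lower bound is
the truth.

For convex programs with independently drawn constraints, Campi and Garatti
\cite{CG11} bound the probability that the risk exceeds $\eps$ by
\[
\binom{k+d-1}{k}\sum_{i=0}^{k+d-1}\binom ri\eps^i(1-\eps)^{r-i};
\]
see also Calafiore \cite{Cal10}. Under their assumptions, this already has the
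strength of \eqref{eq:arb}. It gives \eqref{eq:size} with $d$ multiplied by
$\log(2\eps/\gamma)$, a loss caused by the leading binomial coefficient. Romao,
Papachristodoulou and Margellos \cite{RPM23} eliminate the coefficient for a rule
that discards support constraints in batches, but that rule need not attain the
value of an optimal removal. Other analyses restrict the constraints. Luedtke and
Ahmed \cite{LA08} use, for example, finiteness or Lipschitz conditions. For linear
constraints, uniform convergence \cite{LLS01} gives \eqref{eq:size} with $d$
multiplied by $\log(1/\eps)$.

In learning theory, Bousquet, Hanneke, Moran and Zhivotovskiy \cite{BHMZ20} used
stable compression, a close relative of \eqref{eq:loc}, to show that support
vector machines are optimal when $\tau=0$. For $\tau>0$, there are classes on
which every proper learner loses a factor $\sqrt{\log(1/\tau)}$ \cite{HLZ24}. Our
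second application shows that halfspaces are not among them.

Our proof of \eqref{eq:arb} is a short application of the random thinning of
Clarkson and Shor \cite{CS89}. As in \cite{BHMZ20}, we test a solution on the part
of the sample that was not needed to find it. The main new argument is the proof
of \eqref{eq:opt}. It uses chaining \cite{Dud78}, although the sets $V(G)$ need
not have small covers. They can be approximated from one side, and optimality
makes the approximation two-sided.

\subsection{Outline of the paper}
Section~\ref{sec:arb} proves \eqref{eq:arb}, and Section~\ref{sec:opt} proves
\eqref{eq:opt}. In Section~\ref{sec:convex} we pass to independent samples and
derive the two applications. Section~\ref{sec:lower} gives linear programs showing
that the bounds are tight, and Section~\ref{sec:concl} concludes.

\section{Arbitrary removal}\label{sec:arb}
In this section we work in any violator space of dimension at most $\delta$. A
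\emph{solution of} $T\subseteq H$ is a set of the form $V(F)$ with $F\subseteq T$.
Thus we identify a solution with its violators. For $D\subseteq H$, let
\[
\mu(D)=\frac rn|D|\qquad\text{and}\qquad c(D)=|D\cap R|.
\]
If $|K|\le k$, then $A=V(R\sm K)$ is a solution of $R$ with $c(A)\le k$. Our task
is to bound $\mu(A)$.

If $X$ is binomial or hypergeometric with mean $m$, Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\Pr\bigl[\,|X-m|>\sqrt{2um}+u\,\bigr]\le2e^{-u}\qquad(u>0).
\end{equation}
The hypergeometric case follows from the binomial moment generating function bound
by \cite[Theorem~4]{Hoe63}. We say that $D$ is \emph{$u$-fair} if
\[
|\mu(D)-c(D)|\le\sqrt{2u\,\mu(D)}+4u .
\]
By \eqref{eq:bern}, a fixed set is $u$-fair with probability at least $1-2e^{-u}$.
Solving a quadratic inequality and using $\sqrt{2ux}\le x+u/2$, we see that a
$u$-fair set satisfies
\begin{equation}\label{eq:fair}
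\mu(D)\le c(D)+\sqrt{2u\,c(D)}+8u\le2c(D)+9u,\qquad c(D)\le2\mu(D)+5u .
\end{equation}

\subsection{Thinning}
A \emph{$p$-thinning} of a set keeps each element independently with probability
$p$. We need two known facts, from \cite{GW01} and \cite{CS89}, respectively. We
include the proofs to show that they need no nondegeneracy assumption.

\begin{lemma}\label{lem:loo}
If $T$ is a $p$-thinning of $G\subseteq H$ with $p>0$, then
$\E|V(T)\cap G|\le\delta(1-p)/p$.
\end{lemma}
\begin{proof}
For $h\in G$, the event $h\in V(T\sm\{h\})$ is determined by the other elements,
so it is independent of whether $h\in T$. Summing over $h$, we get
\[
p\;\E|V(T)\cap G|=(1-p)\;\E\bigl|\{h\in T:h\in V(T\sm\{h\})\}\bigr|.
\]
Take $B\subseteq T$ with $|B|\le\delta$ and $V(B)=V(T)$. If $h\in T\sm B$, then
\eqref{eq:loc} gives $V(T\sm\{h\})=V(T)$, which does not contain $h$. Hence the
set on the right is contained in $B$.
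\end{proof}

\begin{lemma}\label{lem:count}
For $\ell>0$, any $T\subseteq H$ has at most $(e(\delta+\ell)/\delta)^\delta$
solutions $C$ with $|C\cap T|\le\ell$.
\end{lemma}
\begin{proof}
Let $I$ be a $p$-thinning of $T$ with $p=\delta/(\delta+\ell)$. Write such a
solution as $C=V(B)$ with $B\subseteq T$ and $|B|\le\delta$. With probability at
least $p^\delta(1-p)^\ell\ge(p/e)^\delta$, the set $I$ contains $B$ and avoids
$C$. Then $V(I)=C$ by \eqref{eq:loc}. These events are disjoint for different $C$.
\end{proof}

\subsection{Solutions of the sample are fair}
A solution of $R$ is not a fixed set, so \eqref{eq:bern} does not apply to it
directly. The next lemma bounds the cost of this dependence. Here we only need
$C=\emptyset$, but Section~\ref{sec:opt} uses the general case.

\begin{lemma}\label{lem:fair}
Fix $C\subseteq H$, $q\ge\delta$ and $t\ge0$, and let
$u=t+\delta(5+\ln(q/\delta))$. With probability at least $1-e^{-t}$, for every
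solution $A$ of $R$ with $c(A\cup C)\le q$, both $A\sm C$ and $C\sm A$ are
$u$-fair.
\end{lemma}
\begin{proof}
Let $I$ be a $p$-thinning of $R$ with $p=\delta/(8q)\le1/8$, and let $s=|I|$.
Conditioned on $I$, the set $R\sm I$ is a uniform subset of $H\sm I$ of size
$r-s$. Let $D$ be either $V(I)\sm C$ or $C\sm V(I)$. Conditioned on $I$, the count
$X=|D\cap(R\sm I)|$ is hypergeometric with mean
\[
m=|D\sm I|\,\frac{r-s}{n-s}.
\]
Let $\mathcal F$ be the event that $|X-m|>\sqrt{2um}+u$ for at least one of the
two choices of $D$. By \eqref{eq:bern}, $\Pr[\mathcal F]\le4e^{-u}$.

Now fix a sample $R$ for which the conclusion fails, and a solution $A$ witnessing
the failure. Write $A=V(B)$ with $B\subseteq R$ and $|B|\le\delta$. Let
$\mathcal E$ be the event that $I$ contains $B$, contains no other element of
$A\cup C$, and contains at most $2pr$ of the remaining elements of $R$. These
conditions concern disjoint sets of elements. Using Markov's inequality for the
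last one, we get
\[
\Pr[\mathcal E\mid R]\ge\tfrac12p^\delta(1-p)^q\ge\tfrac12p^\delta e^{-\delta/4}.
\]

We claim that $\mathcal E$ implies $\mathcal F$. Suppose that $\mathcal E$ holds
and $\mathcal F$ does not. Since $B\cap A=\emptyset$, the set $I$ avoids $A$, so
$V(I)=A$ by \eqref{eq:loc}. Thus the two choices of $D$ are $A\sm C$ and $C\sm A$.
For either one, $|D\cap I|\le\delta$, so
\[
c(D)-\delta\le X\le c(D)\le q .
\]
From $s\le\delta+2pr$ and $\mu(D)\le r$, we get
\[
\mu(D)\ \ge\ m\ \ge\ \mu(D)(1-s/r)-\delta\ \ge\ (1-2p)\mu(D)-2\delta .
\]
Also $m-X\le\sqrt{2um}+u\le m/2+2u$, so $m\le2q+4u$. Since $1/(1-2p)\le1+4p$,
\[
\mu(D)-m\le2\delta+4p(m+2\delta)\le4\delta+2u .
\]
Adding the three differences and using $5\delta\le u$, we find
\[
|\mu(D)-c(D)|\le(4\delta+2u)+(\sqrt{2um}+u)+\delta\le\sqrt{2u\,\mu(D)}+4u .
\]
So both sets are $u$-fair, contrary to the choice of $A$. This proves the claim.
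The probability that $R$ fails is therefore at most
\[
\frac{4e^{-u}}{\frac12p^\delta e^{-\delta/4}}
=8^{\delta+1}e^{-19\delta/4}e^{-t}\le e^{-t}.\qedhere
\]
\end{proof}

We apply the lemma with $C=\emptyset$ and $q=k+\delta$, and then use
\eqref{eq:fair}. This gives our first result.

\begin{theorem}\label{thm:arb}
Consider a violator space of dimension at most $\delta$. Let $t\ge0$ and
$u=t+\delta(5+\ln(1+k/\delta))$. With probability at least $1-e^{-t}$, every
removal $K$ with $|K|\le k$ satisfies
\[
\frac rn\,|V(R\sm K)|\le k+\sqrt{2uk}+8u .
\]
\end{theorem}

The right side is increasing and concave in $t$. By Jensen's inequality for an
exponential variable, its value at $t=1$ bounds the expected maximum over $K$.
Since $\delta\ln(1+k/\delta)\le k$, this yields \eqref{eq:arb} and, in particular,
\[
\E\Bigl[\max_{|K|\le k}|V(R\sm K)|\Bigr]=O\bigl((\delta+k)\,n/r\bigr).
\]

\section{Optimal removal}\label{sec:opt}
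We now turn to LP-type problems and remove the logarithm for optimal removals.

\begin{theorem}\label{thm:opt}
Consider an LP-type problem of dimension at most $\delta$, and let $t\ge0$. With
probability at least $1-e^{-t}$, every optimal removal $K$ with $|K|\le k$
satisfies
\[
\frac rn\,|V(R\sm K)|\le|K|+O\Bigl(\sqrt{k(\delta+t)}+\delta+t\Bigr).
\]
\end{theorem}

Integrating over $t$ gives \eqref{eq:opt}. For the proof, note that $\delta$ is
only an upper bound on the dimension, so we may replace it by
$\delta+\lceil t\rceil$. It therefore suffices to obtain error
$O(\sqrt{\delta k}+\delta)$ with failure probability $e^{-\delta}$. If $k<\delta$,
this follows from Theorem~\ref{thm:arb}, so assume $k\ge\delta$. Set
\[
\rho=\ln(ek/\delta),\qquad J=\lceil\log_4(k/\delta)\rceil,\qquad \eta=e^{-\delta-3}.
\]
Then $J+1=O(\rho)$ and $\delta\rho\le k$. Below, $a_0,a_1,a_2,a_3$ are
sufficiently large absolute constants, chosen in this order.

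By Theorem~\ref{thm:arb}, except with probability $\eta$, every removal of size at
most $k$ has $\mu(V(R\sm K))\le a_0k$. We will improve this rough bound by
approximating $V(R\sm K)$ at $J+1$ levels of precision.

\subsection{Coarse solutions}
For $j=0,\dots,J$, let $T_j$ be a $p_j$-thinning of $H$, where
\[
p_j=\min\Bigl\{1,\ 8^j\,\frac\delta k\cdot\frac rn\Bigr\}.
\]
These sets are used only in the analysis, and they are drawn independently of $R$.
Let $\mathcal N_j$ be the family of solutions $C$ of $T_j$ with
\[
|C\cap T_j|\le8\cdot16^ja_0\delta\qquad\text{and}\qquad\mu(C)\le(a_0+8)k .
\]
By Lemma~\ref{lem:count}, we always have
\begin{equation}\label{eq:net}
|\mathcal N_j|\le e^{O((j+1)\delta)} .
\end{equation}

\begin{lemma}\label{lem:coarse}
Fix $A\subseteq H$ with $\mu(A)\le a_0k$, and let $A_j=V(T_j\sm A)$. With
probability at least $1/2$,
\begin{equation}\label{eq:oneside}
A_j\in\mathcal N_j\quad\text{and}\quad\mu(A_j\sm A)\le8k/4^j\qquad\text{for all }j=0,\dots,J.
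\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:loo} with $G=H\sm A$ gives $\E\,\mu(A_j\sm A)\le k/8^j$. Moreover,
$A_j\cap T_j\subseteq A\cap T_j$, and $\E|A\cap T_j|\le8^ja_0\delta$. By Markov's
inequality, each of these two quantities exceeds $2^{j+3}$ times its bound with
probability at most $2^{-j-3}$. The failure probabilities sum to at most $1/2$. If
there is no failure, then also $\mu(A_j)\le\mu(A)+8k$, so $A_j\in\mathcal N_j$.
\end{proof}

\subsection{Using optimality}
The approximation in \eqref{eq:oneside} is one-sided: $A_j$ might still miss most
of $A$. The following observation prevents this. It is the only place where we use
optimality.

\begin{lemma}\label{lem:key}
Let $K$ be an optimal removal, let $A=V(R\sm K)$, and let $C=V(F)$ for some
$F\subseteq H\sm A$. Then $c(A\sm C)\le c(C\sm A)$.
\end{lemma}
\begin{proof}
By \eqref{eq:lp}, we have $w(F)\le w(H\sm A)=w(R\sm K)$. If equality holds, then
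$C=V(H\sm A)=A$. Otherwise, \eqref{eq:lp} gives
\[
w(R\sm C)\le w(H\sm C)=w(F)<w(R\sm K).
\]
Thus removing $R\cap C$ gives a better value than removing $K$. Since $K$ is
optimal, $c(C)>|K|\ge c(A)$. Subtracting $c(A\cap C)$ completes the proof.
\end{proof}

\subsection{Chaining}
Condition on $T_0,\dots,T_J$, so that the families $\mathcal N_j$ are fixed. We
consider two events concerning $R$.
\begin{enumerate}
\item[(a)] For each $j$, with $u_j=a_1(j+1)\delta$, every $C\in\mathcal N_j$ is
$u_j$-fair. If $j\ge1$, so are $C\sm C'$ and $C'\sm C$ for all
$C\in\mathcal N_j$ and $C'\in\mathcal N_{j-1}$.
\end{enumerate}
By \eqref{eq:bern}, \eqref{eq:net} and a union bound, (a) fails with probability
at most $\eta$. Since $u_j=O(k)$, event (a) and \eqref{eq:fair} imply
$c(C)\le a_2k$ for all $C\in\bigcup_j\mathcal N_j$.
\begin{enumerate}
\item[(b)] For every $C\in\bigcup_j\mathcal N_j$, the conclusion of
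Lemma~\ref{lem:fair} holds with $q=(a_2+1)k$ and $t=a_3\delta\rho$.
\end{enumerate}
There are $e^{O(\delta\rho)}$ sets $C$, so (b) also fails with probability at most
$\eta$. The fairness parameter in (b) is $U=O(\delta\rho)$.

Suppose that (a) and (b) hold. Let $K$ be an optimal removal of size at most $k$,
and suppose that $A=V(R\sm K)$ satisfies \eqref{eq:oneside}. Then
$c(A\cup A_j)\le q$, so $A\sm A_j$ and $A_j\sm A$ are $U$-fair. By \eqref{eq:fair}
and Lemma~\ref{lem:key},
\[
\mu(A\sm A_j)\le2c(A\sm A_j)+9U\le2c(A_j\sm A)+9U\le4\mu(A_j\sm A)+19U .
\]
The approximation is now two-sided:
\begin{equation}\label{eq:twoside}
\mu(A\mathbin\triangle A_j)=O(k/4^j+\delta\rho).
\end{equation}

Write $\Delta(D)=\mu(D)-c(D)$. This is additive over disjoint sets, so
$\Delta(C)-\Delta(C')=\Delta(C\sm C')-\Delta(C'\sm C)$. We follow $\Delta$ along
the sequence $A_0,A_1,\dots,A_J,A$.

The first set is $u_0$-fair and has $\mu(A_0)=O(k)$, so
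$|\Delta(A_0)|=O(\sqrt{\delta k})$. For $1\le j\le J$, \eqref{eq:twoside} gives
$\mu(A_j\mathbin\triangle A_{j-1})=O(k/4^j+\delta\rho)$. By (a) and
$j+1=O(\rho)$,
\[
|\Delta(A_j)-\Delta(A_{j-1})|
=O\Bigl(\sqrt{(j+1)\delta\,(k/4^j+\delta\rho)}+(j+1)\delta\Bigr)
=O\Bigl(\frac{\sqrt{j+1}}{2^j}\sqrt{\delta k}+\delta\rho\Bigr).
\]
Finally, $k/4^J\le\delta$, so (b) and \eqref{eq:twoside} give
$|\Delta(A)-\Delta(A_J)|=O(\delta\rho)$. Summing, and using
$\rho^2=O(\sqrt{k/\delta})$, we obtain an absolute constant $a$ such that
\begin{equation}\label{eq:final}
\mu(A)\le c(A)+O\bigl(\sqrt{\delta k}+\delta\rho^2\bigr)\le|K|+a\sqrt{\delta k}.
\end{equation}

It remains to account for the probabilities. Call $R$ \emph{bad} if it has an
optimal removal $K$ of size at most $k$ for which $A=V(R\sm K)$ satisfies
$|K|+a\sqrt{\delta k}<\mu(A)\le a_0k$. Given a bad $R$, fix one such $K$. By
Lemma~\ref{lem:coarse}, \eqref{eq:oneside} holds with probability at least $1/2$
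over the sets $T_j$. In that case, \eqref{eq:final} shows that (a) or (b) fails.
Hence $\frac12\Pr[R\text{ is bad}]\le2\eta$. Including the failure of the rough
bound, the total failure probability is at most $5\eta<e^{-\delta}$. This
completes the proof of Theorem~\ref{thm:opt}.

\section{Convex programs with independent samples}\label{sec:convex}
Let $X\subseteq\mathbb R^d$ be closed and convex, and let $f$ be a continuous
convex cost on $X$ with compact sublevel sets. A constraint is a closed convex
subset of $\mathbb R^d$. For a finite family $G$ of constraints, let $w(G)$ be the
lexicographic minimum of $(f(x),x_1,\dots,x_d)$ over the points of $X$ satisfying
$G$, and let $x(G)$ be the minimizer. If there is no such point, let
$w(G)=\infty$.

This is an LP-type problem, since $V(G)$ consists of the constraints not
containing $x(G)$, and is empty if $w(G)=\infty$. Its dimension is at most $d+1$.
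Indeed, the points of $X$ with value below $w(G)$ form a convex set that misses
$\bigcap G$. By Helly's theorem, it already misses the intersection of at most
$d+1$ members of $G$.

Now draw constraints independently from a fixed distribution, with the usual
measurability assumptions. Let $\viol(x)$ be the probability that a random
constraint does not contain $x$. Let $H$ index the first $n$ draws and $R$ the
first $r$. By exchangeability, Theorems~\ref{thm:arb} and~\ref{thm:opt} apply for
every $n>r$. For each of the finitely many $K$ with $R\sm K$ feasible,
$|V(R\sm K)|/n$ converges almost surely to $\viol(x(R\sm K))$ as $n\to\infty$.
Hence, for these $K$, both theorems hold with $\delta=d+1$ and with left side
$r\cdot\viol(x(R\sm K))$.

\subsection{Chance constraints}
\begin{corollary}\label{cor:chance}
There is an absolute constant $b$ with the following property. Let
$0<\gamma\le\eps<1$ and $0<\beta\le1/2$, and fix $x^\circ\in X$ with
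$\viol(x^\circ)\le\eps-\gamma$. Draw $r\ge b\,\eps(d+\ln(1/\beta))/\gamma^2$
constraints, and let $K$ minimize $w(R\sm K)$ subject to
$|K|\le k=\lfloor(\eps-\gamma/2)r\rfloor$. With probability at least $1-\beta$,
the point $\hat x=x(R\sm K)$ exists and satisfies
\[
\viol(\hat x)\le\eps\qquad\text{and}\qquad f(\hat x)\le f(x^\circ).
\]
\end{corollary}
\begin{proof}
Let $t=\ln(2/\beta)$. Our choice of $r$ gives
$\sqrt{\eps r(d+t)}+d+t=O(\gamma r/\sqrt b)$ for $b\ge1$. If $b$ is large, then by
\eqref{eq:bern}, with probability at least $1-\beta/2$, the point $x^\circ$
violates at most $k$ sampled constraints. In that case $\hat x$ exists and
$f(\hat x)\le f(x^\circ)$. By Theorem~\ref{thm:opt}, outside a further event of
probability $\beta/2$, we have $r\cdot\viol(\hat x)\le k+\gamma r/2\le\eps r$.
\end{proof}

\subsection{Halfspaces}
A labeled example $(z,y)\in\mathbb R^d\times\{-1,1\}$ imposes the constraint
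$y(\langle v,z\rangle+v_0)\ge1$ on $(v,v_0)\in\mathbb R^{d+1}$. We use the cost
$\|v\|^2+v_0^2$. Among the smallest removals that leave the sample feasible, our
learner picks one of minimum value and outputs the corresponding halfspace.

\begin{corollary}
Let $\tau$ be the infimum of the classification error over all halfspaces, and let
$\lambda=d+\ln(1/\beta)$. Given $r$ independent examples, with probability at
least $1-\beta$, the learner has error at most
$\tau+O(\sqrt{\tau\lambda/r}+\lambda/r)$.
\end{corollary}
\begin{proof}
Fix a halfspace of error at most $\tau+1/r$. By \eqref{eq:bern}, with probability
at least $1-\beta/2$, it misclassifies at most
$k=\tau r+O(\sqrt{\tau r\lambda}+\lambda)$ examples. After a small shift and a
rescaling, it satisfies the constraints of all the other examples. So the learner
removes at most $k$ examples, and its removal is optimal. Every misclassified
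example violates its constraint, so Theorem~\ref{thm:opt} with $t=\ln(2/\beta)$
gives the claim.
\end{proof}

\section{Lower bounds from simple linear programs}\label{sec:lower}
We state the lower bounds for independent samples. By the limit argument of
Section~\ref{sec:convex}, they also rule out better bounds in the finite setting.

\subsection{Arbitrary removal needs the logarithm}
The idea is to offer many solutions of nearly the same risk, and pick one whose
violators happen to be rare in the sample.

\begin{proposition}\label{prop:log}
There is a constant $\kappa_0$ such that the following holds for all $g\ge1$,
$k\ge\kappa_0g$ and sufficiently large $r$. There is a linear program with $2g$
variables and a distribution on constraints for which, with probability at least
$1/2$, some removal of size at most $k$ has
\[
r\cdot\viol(x(R\sm K))\ge k+\Omega\Bigl(\sqrt{gk\ln(k/g)}\Bigr).
\]
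\end{proposition}
\begin{proof}
Set
\[
\kappa=\lfloor k/g\rfloor,\qquad m=\lfloor\kappa^{1/4}\rfloor,\qquad
z=\Bigl\lceil\tfrac1{10}\sqrt{\kappa\ln\kappa}\Bigr\rceil,\qquad\lambda=\kappa+z .
\]
The program has $g$ separate blocks, each with two variables $(x,y)$, and the cost
is the sum of the $y$-variables. Let $P_i=(i/m,(i/m)^2)$. The domain of a block is
the convex hull of $P_0,\dots,P_m$, $(0,2)$ and $(1,2)$. For $i=1,\dots,m$, the
block has the constraints
\[
\text{wall }i:\quad x\ge\frac im,\qquad\qquad
\text{cut }i:\quad y\ge\frac{2i}m\,x-\frac{i^2}{m^2}+\frac1{2m^2}.
\]
The point $(1,2)$ satisfies all of them. The point $P_i$ violates cut $i$ and no
other cut, and it is the unique optimum of the block subject to wall $i$.

Each wall has probability $1/r$ and each cut has probability $\lambda/r$. The
remaining probability goes to a trivial constraint. As $r\to\infty$, the numbers
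of sampled copies of the walls and cuts converge jointly to independent Poisson
variables with means $1$ and $\lambda$. We work in this limit.

Call $i$ \emph{lucky} if wall $i$ is sampled and cut $i$ is sampled at most
$\lambda-2z$ times. If $N$ is Poisson with integer mean $\lambda$, and
$0\le j\le\lambda/2$, then
\[
\Pr[N=\lambda-j]=\Pr[N=\lambda]\prod_{h=0}^{j-1}\Bigl(1-\frac h\lambda\Bigr)
\ge\frac{e^{-j^2/\lambda}}{e\sqrt\lambda}.
\]
Summing over $2z\le j\le2z+\sqrt\lambda$ shows that $i$ is lucky with probability
$\Omega(e^{-8z^2/\kappa})=\Omega(\kappa^{-0.08})$. So a block has no lucky index
with probability at most $\exp(-\Omega(\kappa^{0.17}))$. Its number of sampled
walls is Poisson with mean $m$, and exceeds $z$ with probability at most
$e^m2^{-z}$. Call a block \emph{good} if it has a lucky index and at most $z$
sampled walls. For large $\kappa_0$, a block is good with probability at least
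$1-1/\kappa$. By Markov's inequality, with probability at least $3/4$, all but
$4g/\kappa$ blocks are good. For sufficiently large finite $r$, this probability
is at least $1/2$.

In each good block, choose a lucky $i$ and remove the sampled constraints violated
by $P_i$. There are at most $(\lambda-2z)+z=\kappa$ of them, and afterwards $P_i$
is the optimum of the block. In total we remove at most $k$ constraints. Each good
block contributes at least $\lambda/r$ to the violation probability, so
\[
r\cdot\viol(x(R\sm K))\ge g\lambda(1-4/\kappa)\ge g(\kappa+z-8)\ge k+g(z-9).\qedhere
\]
\end{proof}

\subsection{No method needs fewer samples}
The last bound is a standard testing argument. We use the inequalities of Pinsker
and of Bretagnolle and Huber \cite[Chapter~2]{Tsy09}: if two distributions have
Kullback--Leibler divergence at most $L$, then the two error probabilities of any
test between them sum to at least $\max\{1-\sqrt{L/2},\,e^{-L}/2\}$.

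\begin{proposition}\label{prop:minimax}
Let $\eps\le1/8$, $\gamma\le\eps/2$ and $\beta\le1/8$. Suppose a method draws $r$
linear constraints in $d$ variables. Suppose also that, whenever some point has
$\viol\le\eps-\gamma$, it returns a point with $\viol\le\eps$ with probability at
least $1-\beta$. Then $r=\Omega(\eps(d+\ln(1/\beta))/\gamma^2)$.
\end{proposition}
\begin{proof}
For each coordinate $j$, take the constraints $x_j\ge1$ and $x_j\le0$. A sign
$\sigma_j$ decides which one is \emph{heavy}, with probability
$(\eps+7\gamma)/d$. The other has probability $(\eps-\gamma)/d$, and the remaining
probability goes to a trivial constraint. Some point violates only the light
constraints, and so has $\viol=\eps-\gamma$. Every point violates at least one
constraint in each pair. Hence a point with $\viol\le\eps$ violates at most $d/8$
heavy constraints.

From the returned point, guess that $x_j\ge1$ is heavy exactly when it is
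satisfied. A wrong guess means that a heavy constraint is violated. So with
probability at least $1-\beta$, at most $d/8$ guesses are wrong, and the expected
fraction of wrong guesses is at most $1/4$.

Flipping one sign changes the distribution of a single draw by a divergence of
\[
\frac{8\gamma}d\ln\frac{\eps+7\gamma}{\eps-\gamma}\le\frac{128\gamma^2}{d\eps}.
\]
If $r\le d\eps/(1024\gamma^2)$, the divergence for the whole sample is at most
$1/8$. With uniformly random signs, each guess is then wrong with probability at
least $3/8$, a contradiction.

Finally, a majority vote of the guesses distinguishes a sign vector from its
opposite, with both error probabilities at most $\beta$. Here the divergence is at
most $128r\gamma^2/\eps$. Thus $2\beta\ge\frac12e^{-128r\gamma^2/\eps}$, which
gives $r=\Omega(\eps\ln(1/\beta)/\gamma^2)$.
\end{proof}

\paragraph{Discussion}
Proposition~\ref{prop:log} matches the error term in \eqref{eq:arb} once
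$k/\delta$ exceeds a constant. Proposition~\ref{prop:minimax} matches
Corollary~\ref{cor:chance}. It also shows that the term $\sqrt{\delta k}$ in
\eqref{eq:opt} cannot be replaced by one of smaller order, since the proof of the
corollary would then give a smaller sample size. So for $k\gg\delta$, the
worst-case errors of arbitrary and optimal removal differ by a factor of order
$\sqrt{\log(k/\delta)}$.

\section{Conclusions}\label{sec:concl}
Removing $k$ sampled constraints leaves $O((\delta+k)n/r)$ expected violators in
every violator space, and optimal removal solves convex chance-constrained
programs with the fewest samples possible, up to a constant factor. We have not
optimized the constants, and our bounds concern sample size rather than running
time. Heuristics such as greedy removal are covered by Theorem~\ref{thm:arb}. We
do not know whether they also satisfy the sharper bound of Theorem~\ref{thm:opt}.

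\end{document}
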